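\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\whp}{{\bf whp}}
\newcommand{\fil}{\operatorname{fill}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Adding random faces to dense simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many random faces make an arbitrary $d$-dimensional
complex of minimum codegree $\alpha n$ topologically $(d-1)$-connected,
for every $d$ and every $\alpha>0$. If $\frac{j-1}{j}<\alpha\le\frac{j}{j+1}$
and $j<d$, the answer has order $n^{d-j}\log n$, and we find the sharp
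constant. In particular, $O(n\log n)$ random triangles make any dense
$2$-complex simply connected. We also treat integer homology at sublinear
codegree, and the analogues of small diameter and $k$-connectivity.
\end{abstract}

\section{Introduction}

In this paper a \emph{$d$-complex} is a simplicial complex on $n$ vertices
that consists of all sets of at most $d$ vertices and some sets of $d+1$
vertices. We call the latter \emph{facets}, and we call the $d$-sets
\emph{ridges}. A vertex $x$ outside a ridge $R$ is a \emph{neighbor} of $R$
if $R\cup\{x\}$ is a facet, and a \emph{non-neighbor} otherwise. The
\emph{codegree} of $R$ is its number of neighbors. Given a $d$-complex $X$,
we form $X_p$ by adding each $(d+1)$-set independently with probability $p$.

For fixed $0<\alpha<1$, let $\cX_d(n,\alpha)$ be the class of $d$-complexes
on $[n]$ with minimum codegree at least $\lfloor\alpha n\rfloor-d$.
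Equivalently, no ridge has more than $\lceil(1-\alpha)n\rceil$
non-neighbors. We ask which $p$ make $X_p$ highly connected \whp\ (with
probability tending to $1$), however $X$ is chosen from this class.

For $d=1$ this is the randomly perturbed graph of Bohman, Frieze and
Martin~\cite{BFM}. Its connectivity was studied by Bohman, Frieze,
Krivelevich and Martin~\cite{BFKM}. They showed that $\omega(1)$ random
edges give diameter at most $5$, that $O(\log n)$ give diameter at most
$3$, and that $O(k)+\omega(1)$ give $k$-connectivity. Sparse graphs are
treated in~\cite{AHK}. Most later work concerns subgraphs, either
fixed~\cite{KST} or spanning~\cite{BMPP}. A main aim has been to find the
threshold at every density, and so to join a theorem on random graphs to
its extremal counterpart. This has been done for clique
factors~\cite{HMT,AKRT}. Here we do it for connectivity in all dimensions.

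When $X$ has no facets, $X_p$ is the random complex of Linial and Meshulam.
Its homology $H_{d-1}$ vanishes at the sharp threshold $p=d\log n/n$. This
is proved in~\cite{LM,MW} for finite coefficients and in~\cite{LP,NP} for
integer coefficients. For $d=2$, simple connectivity comes much later, at
$p=n^{-1/2+o(1)}$~\cite{BHK,LuP}. At the other extreme, no random facets are
needed if $\alpha>d/(d+1)$. This follows from Lemma~\ref{extremal} below;
see~\cite{Lew} for a spectral version over the reals. To our knowledge the
range in between has not been studied for $d\ge2$.

Recall that a space is \emph{$(d-1)$-connected} if its homotopy groups
vanish up to dimension $d-1$. For a $d$-complex this means connected if
$d=1$, simply connected if $d=2$, and $H_{d-1}(\,\cdot\,;\ZZ)=0$ if $d\ge3$.
It implies that $H_{d-1}$ vanishes for all coefficients. (Homology is
always reduced.)

\begin{theorem}\label{main}
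Fix $1\le j\le d$, $\alpha\in\left(\frac{j-1}{j},\frac{j}{j+1}\right]$ and
$\e>0$, and put
\[ \gamma=(1-\alpha)^j\bigl(1-j(1-\alpha)\bigr). \]
\begin{enumerate}
\item If $X\in\cX_d(n,\alpha)$ and
$\gamma pn^{j+1}\ge(1+\e)(d-j)\log n+\omega(1)$, then \whp\ $X_p$ is
$(d-1)$-connected.
\item There is an $X\in\cX_d(n,\alpha)$ with the following property. If
$j<d$ and $\gamma pn^{j+1}\le(d-j)\log n-\omega(1)$, or if $j=d$ and
$pn^{d+1}=o(1)$, then \whp\ $H_{d-1}(X_p;G)\ne0$ for every abelian group
$G\neq0$.
\end{enumerate}
\end{theorem}

So for $d\ge2$ any linear codegree saves a factor of order $n$ over the
Linial--Meshulam threshold. A further factor of order $n$ is saved each time
$\alpha$ passes one of $\frac12,\frac23,\dots,\frac{d-1}{d}$, and at the
last of these points the logarithm disappears as well. For $d=2$ and
$\alpha\le1/2$, the sharp threshold for simple connectivity is
\[ p=\frac{\log n}{\alpha(1-\alpha)n^2}. \]
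This amounts to $\Theta(n\log n)$ random triangles, in place of
$n^{5/2+o(1)}$. It is also the threshold for homology, so the polynomial gap
between the two properties in the purely random model is gone.

For integer homology we can handle sublinear codegree too.

\begin{theorem}\label{sparse}
For each $d\ge2$ there is a $C$ such that the following hold whenever
$\delta=\delta(n)$ is an integer with $0\le\delta\le n/2-d$.
\begin{enumerate}
\item If the $d$-complex $X$ has minimum codegree at least $\delta$ and
$p\ge\frac{C\log n}{(\delta+1)n}$, then \whp\ $H_{d-1}(X_p;\ZZ)=0$.
\item There is a $d$-complex $X$ of minimum codegree $\delta$ such that
\whp\ $H_{d-1}(X_p;\ZZ)\neq0$ if
$p\le\frac{(d-1)\log n-\omega(1)}{(\delta+1)n}$.
\end{enumerate}
\end{theorem}

The next property corresponds to diameter. For a $d$-complex $Z$, let
$\fil(Z)$ be the least $\ell$ such that the boundary of every $(d+1)$-set is
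a signed sum of at most $\ell$ boundaries of facets. If $Z$ is a graph, this
is its diameter. When $\omega(1)$ random facets suffice in
Theorem~\ref{main}, they give a bound on $\fil$ that does not depend on
$\alpha$.

\begin{theorem}\label{filling}
Let $\alpha>(d-1)/d$ and $X\in\cX_d(n,\alpha)$.
\begin{enumerate}
\item If $pn^{d+1}=\omega(1)$, then \whp\ $\fil(X_p)\le2d(d+1)+1$.
\item If $pn^{d+1}\ge C\log n$ for a suitable $C=C(d,\alpha)$, then \whp\
$\fil(X_p)\le d(d+1)+1$.
\end{enumerate}
\end{theorem}
\noindent
For $d=1$ these are the bounds $5$ and $3$ of~\cite{BFKM}.

The last property corresponds to vertex connectivity. A $d$-complex is
(homotopy) \emph{Cohen--Macaulay} if the link of every set $B$ of at most
$d$ vertices is $(d-|B|-1)$-connected. Here $B=\emptyset$ is included, and
$(-1)$-connected means nonempty. Following Baclawski~\cite{Ba}, the complex
is \emph{$k$-Cohen--Macaulay} if this holds after the deletion of any set of
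fewer than $k$ vertices. For graphs this is $k$-connectivity.

\begin{theorem}\label{kcm}
Let $j,d,\alpha,\e,\gamma$ be as in Theorem~\ref{main}. There are $C,c>0$
such that the following hold for $1\le k\le cn$.
\begin{enumerate}
\item If $X\in\cX_d(n,\alpha)$ and
$\gamma pn^{j+1}\ge(1+\e)(d-j)\log n+Ck+\omega(1)$, then \whp\ $X_p$ is
$k$-Cohen--Macaulay.
\item There is an $X\in\cX_d(n,\alpha)$ such that \whp\ $X_p$ is not
$k$-Cohen--Macaulay if $k=\omega(1)$ and $\gamma pn^{j+1}\le k/2$.
\end{enumerate}
\end{theorem}
\noindent
For $j<d$ the threshold therefore has order $(k+\log n)/n^{j+1}$, and the
sharp threshold of Theorem~\ref{main} persists for all $k=o(\log n)$.

The closest earlier arguments are those for integer homology in the purely
random model. From Hoffman, Kahle and Paquette~\cite{HKP} and from
{\L}uczak and Peled~\cite{LP} we take the use of determinant bounds to
control torsion. From~\cite{LP} we also take the plan of first filling
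almost all boundaries and then dealing with the rest. The filled boundaries
correspond to the \emph{shadow} of~\cite{LNPR}. We carry out this plan in
links of successively smaller dimension. The links of dimension $j$ are the
bottleneck, and an extremal inequality for them (Lemma~\ref{extremal})
yields the constant $\gamma$. For deterministic bounds on homology in terms
of links, see~\cite{AM}.

Section~2 collects our tools. Theorems~\ref{main}, \ref{sparse},
\ref{filling} and~\ref{kcm} are proved in Sections~3, 4, 5 and~6
respectively.

\begin{remark}\label{process}
It is convenient to add the facets in continuous time. Give each
$(d+1)$-set an independent Poisson clock of rate $1$, and let $Z_t$ be $X$
together with all sets whose clock has rung by time $t$. Then $X_p$ is
distributed as $Z_t$ for $t=-\log(1-p)\ge p$.
\end{remark}

\section{Preliminaries}

We write $F+x$ and $F-u$ for $F\cup\{x\}$ and $F\setminus\{u\}$, and we
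assume throughout that $n$ is large. Let $Z$ be a $d$-complex. A
$(d+1)$-set $F$ is \emph{filled} if the sphere $\partial F$ is
null-homotopic in $Z$. Otherwise $F$ is a \emph{hole}. Facets are filled,
and a filled set stays filled when $Z$ grows. Orient every $(d+1)$-set, and
let $[F]$ be the class of $\partial F$ in $H_{d-1}(Z;\ZZ)$. Since
$\partial\partial=0$, every $(d+2)$-set $U$ satisfies
\begin{equation}\label{relation}
\sum_{u\in U}\pm[U-u]=0 .
\end{equation}
For any fixed vertex $v$, the boundaries $\partial F$ with $v\in F$ form a
basis of the $(d-1)$-cycles, over $\ZZ$ or any field.

\begin{proposition}\label{basic}\
\begin{enumerate}
\item No $(d+2)$-set contains exactly one hole.
\item $Z$ is $(d-1)$-connected if and only if it has no holes.
\item If $d\ne2$, then $F$ is filled if and only if $[F]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything is clear for $d=1$, so let $d\ge2$. The $d$-faces of a
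$(d+1)$-simplex other than $F$ form a ball with boundary $\partial F$. If
they are all filled, the inclusion of the $(d-1)$-skeleton of this ball into
$Z$ extends to the whole ball. This gives (a). The complete $(d-1)$-skeleton
is homotopy equivalent to a wedge of the spheres $\partial F$ with $v\in F$.
So $Z$ is $(d-2)$-connected and these spheres generate $\pi_{d-1}(Z)$. This
gives (b), and (c) follows from the Hurewicz theorem.
\end{proof}

The following lemma shows that property (a) forces the holes to be numerous
if there are any. An $r$-graph is an $r$-uniform hypergraph, identified with
its edge set.

\begin{lemma}\label{extremal}
Let $\cG$ be a nonempty $r$-graph on $m$ vertices in which no $(r+1)$-set
contains exactly one edge, and every $(r-1)$-set lies in at most $\beta m$
edges. Then $r\beta\ge1$. If also $(r-1)\beta<1$, then
\[ |\cG|\ge\beta^{r-1}\bigl(1-(r-1)\beta\bigr)m^r. \]
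\end{lemma}

\begin{proof}
Fix an edge $F$. For $u\in F$, let $N_u$ be the set of vertices
$x\notin F-u$ with $F-u+x\in\cG$. Then $u\in N_u$, and by hypothesis every
vertex outside $F$ lies in some $N_u$. So we can partition the vertex set
into sets $B_u$ with $u\in B_u\subseteq N_u$. Their sizes $b_u$ sum to $m$
and are at most $\beta m$, whence $r\beta\ge1$.

Suppose $(r-1)\beta<1$. Then every $b_u$ is at least $(1-(r-1)\beta)m>0$.
The concave function $\sum\log b_u$ is least, subject to our constraints,
when all but one of the $b_u$ equal $\beta m$. Hence
\begin{equation}\label{product}
\prod_{u\in F}b_u\ge\beta^{r-1}\bigl(1-(r-1)\beta\bigr)m^r .
\end{equation}

Now generate a random edge $\{x_1,\dots,x_r\}$ one vertex at a time. Choose
$x_l$ uniformly among the new vertices $x$ for which
$\{x_1,\dots,x_{l-1},x\}$ is contained in an edge. If
$x_1,\dots,x_{l-1}\in F$, the available vertices include $B_u$ for each
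$u\in F$ not yet chosen. So the probability of generating $F$ is at most
\[ \sum_{(u_1,\dots,u_r)}\ \prod_{l=1}^r\frac1{b_{u_l}+\dots+b_{u_r}}
   =\prod_{u\in F}\frac1{b_u}, \]
where the sum runs over the orderings of $F$. To see the equality, multiply
by $\prod b_u$. Each term then becomes the probability of its ordering when
$F$ is sampled without replacement with weights $b_u$. The probabilities of
all the edges sum to $1$, so (\ref{product}) gives the lemma.
\end{proof}

Equality holds for the complete $r$-partite $r$-graph with $r-1$ parts of
size $\beta m$. We need a version that allows a few exceptions. Write
\[ \gamma_j(\beta)=\beta^j(1-j\beta). \]

\begin{lemma}\label{gap}
Let $\frac1{j+1}\le\beta<\frac1j$, $1\le r\le j+1$ and $\e>0$. There is an
$\e'>0$ such that the following holds. Let $\cG$ be an $r$-graph on $n-O(1)$
vertices in which every $(r-1)$-set lies in at most $\beta n$ edges, and at
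most $\e'n^{r+1}$ sets of size $r+1$ contain exactly one edge. If
$|\cG|>\e n^r$, then $r=j+1$ and $|\cG|\ge(\gamma_j(\beta)-\e)n^r$.
\end{lemma}

\begin{proof}
Choose $\beta'\in(\beta,1/j)$ with
$\gamma_j(\beta')\ge\gamma_j(\beta)-\e/2$. Next choose a large constant $m$,
and then $\e'$ small in terms of $m$. Let $S$ be a uniformly random set of
$m$ vertices. Each of the following has probability at least $0.9$:
\begin{itemize}
\item every $(r-1)$-subset of $S$ lies in at most $\beta'm$ edges of
$\cG[S]$ (by Hoeffding's inequality and a union bound);
\item $|\cG[S]|/m^r$ is within $\e/2$ of $|\cG|/n^r$ (by Chebyshev's
inequality, as the variance is $O(1/m)$);
\item no $(r+1)$-subset of $S$ contains exactly one edge (by a union bound).
\end{itemize}
Fix an $S$ with all three properties. Then $\cG[S]$ is nonempty, so
Lemma~\ref{extremal} gives $r\beta'\ge1$, that is, $r=j+1$. It also gives
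$|\cG[S]|\ge\gamma_j(\beta')m^r$, and the claim follows.
\end{proof}

The next lemma concerns the process of Remark~\ref{process}.

\begin{lemma}\label{clock}
Suppose that from time $t$ on, the history of the process determines a
non-increasing family of $(d+1)$-sets, called \emph{targets}. Suppose that
in every outcome there are at most $N$ rings at sets that are targets just
before they ring. If $M\tau\ge2N$, then with probability at least
$1-e^{-M\tau/8}$ there are fewer than $M$ targets at time $t+\tau$.
\end{lemma}

\begin{proof}
While there are at least $M$ targets, they ring at total rate at least $M$.
So the failure probability is at most the probability that a Poisson
variable of mean $M\tau$ is at most $N$. Now apply the Chernoff bound.
\end{proof}

Over $\ZZ$, a new relation need not lower the rank of the homology. We count
relations with the following fact instead (compare~\cite{LP}).

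\begin{lemma}\label{lattice}
Let $w_1,\dots,w_\ell\in\ZZ^N$ have Euclidean norm at most $L$, where
$L\ge1$. If no $w_i$ lies in the subgroup generated by its predecessors,
then $\ell\le N(1+\log_2L)$.
\end{lemma}

\begin{proof}
Consider the covolume of $\ZZ w_1+\dots+\ZZ w_i$ in its real span. It starts
at $1$, and it is always at least $1$, being the square root of a positive
integer. At most $N$ steps raise the rank, and each multiplies the covolume
by at most $L$. Every other step divides it by at least $2$.
\end{proof}

\section{Connectivity}

We begin with the lower bound. Given a partition of $[n]$ into nonempty sets
$V_0,\dots,V_j$, let $X(V_0,\dots,V_j)$ be the $d$-complex whose facets are
all $(d+1)$-sets except those with exactly one vertex in each of
$V_1,\dots,V_j$. The non-neighbors of any ridge lie in a single part.

\begin{lemma}\label{lower}
Let $X=X(V_0,\dots,V_j)$ with $|V_0|=\Omega(n)$, and let
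$q=|V_0|\cdots|V_j|$. Suppose that $j<d$ and $pq\le(d-j)\log n-\omega(1)$,
or that $j=d$ and $pq=o(1)$. Then \whp\ $X_p$ retracts onto a
$(d-1)$-sphere.
\end{lemma}

\begin{proof}
A $(d-j)$-set $A\subset V_0$ defines a partition of $[n]$ into $d+1$
classes: the singletons of $A$, the set $V_0\setminus A$, and
$V_1,\dots,V_j$. A set with one vertex in each class is an
\emph{$A$-transversal}. There are at most $q$ of them, and none is a facet
of $X$. Suppose none is a facet of $X_p$, and fix an $A$-transversal $F$.
Sending each vertex to the member of $F$ in its class is then a simplicial
retraction of $X_p$ onto $\partial F$.

If $j=d$, this happens for $A=\emptyset$ with probability at least $1-pq$.
If $j<d$, then $p=O(\log n/n)$, and the expected number of sets $A$ for
which it happens is at least $\binom{|V_0|}{d-j}(1-p)^q\to\infty$. Two
different sets $A$ share at most $q/|V_0|$ transversals, and
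$pq/|V_0|=o(1)$. So their joint probability is $1+o(1)$ times the product of
their probabilities. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\beta=1-\alpha$, and take $|V_1|=\dots=|V_j|=\lceil\beta n\rceil$. Then
$|V_0|=(1-j\beta)n+O(1)$, and $|V_0|\le\beta n$ because $\beta\ge1/(j+1)$.
So $X(V_0,\dots,V_j)\in\cX_d(n,\alpha)$ and $q=\gamma n^{j+1}+O(n^j)$. Apply
Lemma~\ref{lower}.
\end{proof}

Theorem~\ref{main}(a) follows from the next proposition, with $\beta$
slightly larger than $1-\alpha$ and $\eta$ small.

\begin{proposition}\label{quant}
Let $1\le j\le d$, $\frac1{j+1}\le\beta<\frac1j$ and
$0<\eta<\gamma_j(\beta)$. There are $K,c>0$ such that the following holds.
If every ridge of the $d$-complex $X$ has at most $\beta n$ non-neighbors,
then for all $p$,
\[ \Pr(X_p\text{ has a hole})\le
   Kn^{d-j}\exp\bigl(-(\gamma_j(\beta)-\eta)pn^{j+1}\bigr)+e^{-cn}. \]
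\end{proposition}

Fix such an $X$ for the rest of this section. Neighbors are taken in $X$,
and holes in the current complex $Z_t$. Put $\theta=(1-j\beta)/2$. Then
\begin{equation}\label{common}
\begin{gathered}
\text{any $j$ or fewer ridges have at least $\theta n$ common neighbors}\\
\text{outside any given set of bounded size.}
\end{gathered}
\end{equation}

For a set $A$ of $i\le d$ vertices, put $r=d+1-i$. Let $\cG_A$ be the
$r$-graph on $[n]\setminus A$ formed by the sets $T$ such that $A\cup T$ is
a hole. Every $(r-1)$-set lies in at most $\beta n$ edges of $\cG_A$. For
$i=0,1,\dots,d$ in turn, we shall establish the property
\[ Q_i(\e):\qquad |\cG_A|\le\e n^{d+1-i}\ \text{ for every $i$-set }A. \]
Once it holds, it holds at all later times. We regard $Q_{-1}(\e)$ as always
true.

Given $A$, call an $(r+1)$-set $U\subseteq[n]\setminus A$ \emph{good} if
$(A-a)\cup U$ is filled for every $a\in A$, and \emph{bad} otherwise. If
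$Q_{i-1}(\e')$ holds, at most $d\e'n^{r+1}$ sets are bad. By
Proposition~\ref{basic}(a), a good set does not contain exactly one edge of
$\cG_A$. So Lemma~\ref{gap} applies to $\cG_A$ when $r\le j+1$ and $\e'$ is
small. In particular it gives the step from $Q_{i-1}$ to $Q_i$ for $i>d-j$.
The next two lemmas give the steps with $i<d-j$ and with $i=d-j$.

\begin{lemma}\label{early}
Let $0\le i<d-j$ and $0<\e<1$. There are $\e',K,c>0$ such that, if
$Q_{i-1}(\e')$ holds at time $t$, then with conditional probability at least
$1-e^{-cn}$ the property $Q_i(\e)$ holds at time $t+Kn^{-j-1}$.
\end{lemma}

\begin{proof}[Proof for $d\ge3$]
Fix an $i$-set $A$. Here $r\ge j+2$. We first express most classes
$[A\cup T]$ in terms of $O(n^{r-j-1})$ generators.

Let $s$ be a large constant. Choose disjoint sets
$S,T\subseteq[n]\setminus A$ of sizes $s$ and $r$ uniformly at random, and
consider the following conditions.
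\begin{itemize}
\item[(i)] Every $(r+1)$-subset of $S\cup T$ is good at time $t$.
\item[(ii)] For every $r$-set $R\subseteq S\cup T$ with $|R\cap S|\le j$,
some $x\in S\setminus R$ is a common neighbor of the ridges $(A\cup R)-u$,
$u\in R\cap S$.
\end{itemize}
By (\ref{common}), condition (ii) fails with probability at most
$(s+r)^r(1-\theta)^{s-r}$. Condition (i) fails with probability at most
$2d\e'(s+r)^{r+1}$. Choose $s$, and then $\e'$, so that these bounds sum to
at most $\e/4$. We can then fix $S$ so that all but $\e n^r/2$ of the
$r$-sets $T\subseteq[n]\setminus A$ avoid $S$ and satisfy (i) and (ii). Call
these sets $T$ \emph{typical}.

Let $T$ be typical, and let $R$ and $x$ be as in (ii). Apply
(\ref{relation}) to $A\cup R+x$. The terms that omit a vertex of $A$ vanish
by (i). Those that omit a vertex of $R\cap S$ vanish because they are
facets. Hence
\[ [A\cup R]=\sum_{u\in R\setminus S}\pm[A\cup(R-u+x)]. \]
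Each set $R-u+x$ lies in $S\cup T$ and has one more vertex in $S$ than $R$
has. Let $\cR$ be the family of $r$-subsets of $[n]\setminus A$ with exactly
$j+1$ vertices in $S$, so that $|\cR|\le s^{j+1}n^{r-j-1}$. Starting from
$R=T$ and iterating $j+1$ times, we obtain
\begin{equation}\label{expand}
[A\cup T]=\sum_{R\in\cR}w_T(R)\,[A\cup R],\qquad
w_T\in\ZZ^{\cR},\quad\|w_T\|_1\le r^{j+1}.
\end{equation}
This identity remains true at all later times.

Take as targets the holes $A\cup T$ with $T$ typical. When a target
$A\cup T$ rings, $w_T$ is not an integer combination of the vectors of the
targets that rang before it. Otherwise (\ref{expand}) would already give
$[A\cup T]=0$, and $A\cup T$ would not be a hole, by
Proposition~\ref{basic}(c). So Lemma~\ref{lattice} shows that only
$O(n^{r-j-1})$ targets ever ring.

Apply Lemma~\ref{clock} with $M=\e n^r/2$ and $\tau=Kn^{-j-1}$, where $K$ is
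large. With probability at least $1-\exp(-\e Kn^{r-j-1}/16)$ we end with
$|\cG_A|\le\e n^r$. As $r-j-1\ge1$, a union bound over $A$ finishes the
proof.
\end{proof}

For the fundamental group we count mergers of homotopy classes of paths in
place of linear relations.

\begin{proof}[Proof for $d=2$]
Now $j=1$ and $i=0$. We must show that at most $\e n^3$ holes remain after
time $O(n^{-2})$. For distinct vertices $v,w$ and for $b,c\notin\{v,w\}$,
write $b\sim_{vw}c$ if the paths $vbw$ and $vcw$ are homotopic, with ends
fixed, in the current complex. This is an equivalence relation, and it gets
coarser with time. For $b\neq c$,
\begin{equation}\label{paths}
\text{if $wbc$ is filled, then}\quad
b\sim_{vw}c\iff vbc\text{ is filled}.
\end{equation}
Indeed, the path $vbw$ is then homotopic to $vbcw$. Choose $\xi>0$ so small
that $\sqrt{3\xi}/\theta^2\le\e\theta/8$.

\smallskip\noindent\emph{First stage.}
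Fix $v$ and $w$. Call an ordered triple $(a,b,c)$ \emph{active} if $vab$,
$vac$ and $wbc$ are facets of $X$ and $b\not\sim_{vw}c$. If the set $abc$
rings, then $vbc$ becomes filled by Proposition~\ref{basic}(a), and two
classes of $\sim_{vw}$ merge by (\ref{paths}). This can happen at most $n$
times. Apply Lemma~\ref{clock} with $M=\theta\xi n^3/6$, and take a union
bound. With probability $1-e^{-\Omega(n)}$, after time $O(n^{-2})$ every
pair $(v,w)$ has at most $\theta\xi n^3$ active triples. Assume this, and
consider the complex at the end of the stage.

If $vab,vac\in X$ and $vbc$ is a hole, then (\ref{paths}) shows that
$(a,b,c)$ is active for $(v,w)$ whenever $w$ is a neighbor of $bc$. There
are at least $\theta n$ such $w$. Summing over $w$, we find for every $v$
that
\begin{equation}\label{cherries}
\#\{(a,b,c):\ vab,vac\in X,\ vbc\text{ is a hole}\}\le\xi n^3 .
\end{equation}

Say that a vertex is \emph{marked for $(v,w)$} if its $\sim_{vw}$-class now
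has at least $\xi n$ members. Let $B$ be the set of unmarked vertices other
than $v,w$. Count the quadruples $(a,a',b,c)$ with $b,c\in B$, possibly
equal, and $vab,vac,wa'b,wa'c\in X$. Each $b\in B$ has at least
$\theta^2n^2$ pairs $(a,a')$ with $vab,wa'b\in X$. So the Cauchy--Schwarz
inequality gives at least $\theta^4|B|^2n^2$ quadruples. By
(\ref{cherries}), at most $2\xi n^4$ of them have $vbc$ or $wbc$ a hole. The
others have $b\sim_{vw}c$, so there are at most $\xi n^4$ of those.
Therefore
\begin{equation}\label{unmarked}
|B|\le\sqrt{3\xi}\,n/\theta^2\le\e\theta n/8 .
\end{equation}

\smallskip\noindent\emph{Second stage.}
Keep the marks fixed. Take as targets the holes that can be written as $vbc$
in such a way that, for at least $\theta n/2$ neighbors $w$ of $bc$, both
$b$ and $c$ are marked for $(v,w)$. By (\ref{unmarked}), at most
$\e\theta n^4/4$ quadruples $(v,w,b,c)$ have $b$ or $c$ unmarked for
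$(v,w)$. A hole that is not a target accounts for at least $\theta n/2$ of
them. So at most $\e n^3/2$ holes are not targets.

Let $\Phi$ be the sum, over all $(v,w)$, of the number of current
$\sim_{vw}$-classes that contain a vertex marked for $(v,w)$. Initially
$\Phi\le n^2/\xi$, and $\Phi$ never increases. By (\ref{paths}) it drops by
at least $\theta n/2$ whenever a target rings. So at most $2n/(\theta\xi)$
targets ring. By Lemma~\ref{clock}, with probability $1-e^{-\Omega(n)}$
fewer than $\e n^3/2$ targets remain after a further time $O(n^{-2})$. At
most $\e n^3$ holes are then left.
\end{proof}

We come to the step that determines the threshold. Let $|A|=d-j$, so that
$r=j+1$. Let $T$ be an $r$-set disjoint from $A$, and let $u\in T$. If
$x\notin A\cup T$ is a common neighbor of the $j$ ridges $(A\cup T)-u'$ with
$u'\in T-u$, we say that $T-u+x$ arises from $T$ by an \emph{exchange}.

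Given $T=\{u_1,\dots,u_r\}$, we can exchange $u_1,\dots,u_r$ in turn for
distinct vertices $x_1,\dots,x_r$ outside $A\cup T$. We call
$(x_1,\dots,x_r)$ an \emph{exchange sequence} for $T$. By (\ref{common}),
\begin{equation}\label{sequences}
\text{every $T$ has at least $(\theta n)^r$ exchange sequences.}
\end{equation}

\begin{lemma}\label{critical}
Let $0<\e<\gamma_j(\beta)/2$. There are $\e',K>0$ such that, if
$Q_{d-j-1}(\e')$ holds at time $t$, then $Q_{d-j}(\e)$ fails at time
$t+\tau$ with conditional probability at most
\[ Kn^{d-j}\exp\bigl(-(\gamma_j(\beta)-2\e)\tau n^{j+1}\bigr). \]
\end{lemma}

\begin{proof}
Fix $A$ with $|A|=d-j$. Call an exchange from $T$ to $T-u+x$ good if $T+x$
is good at time $t$. In that case every $(d+1)$-subset of $A\cup T+x$ is
filled, except perhaps $A\cup T$ and $A\cup(T-u+x)$. By
Proposition~\ref{basic}(a), at any time from $t$ on these two sets are both
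holes or both filled. So $\cG_A$ is always a union of classes of the
equivalence relation generated by good exchanges. These classes are
determined at time $t$.

Call a class \emph{large} if it has at least $(\theta n)^r/(2\,r!)$ members.
There are at most $L=2/\theta^r$ large classes. If $T$ is not in a large
class, then by (\ref{sequences}) at least $(\theta n)^r/2$ of its exchange
sequences make one of the sets $\{x_1,\dots,x_l,u_l,\dots,u_r\}$ bad. The
total number of tuples $(u_1,\dots,u_r,x_1,\dots,x_r)$ for which one of
these sets is bad is at most $r(r+1)!\,d\e'n^{2r}$. So, for small $\e'$, all
but $\e n^r$ sets $T$ lie in large classes.

Suppose that $|\cG_A|>\e n^r$ at time $t+\tau$. By Lemma~\ref{gap},
$|\cG_A|\ge(\gamma_j(\beta)-\e)n^r$. Hence $\cG_A$ contains a union of large
classes with at least $(\gamma_j(\beta)-2\e)n^r$ members. No set $A\cup T$
with $T$ in this union has rung during $(t,t+\tau]$. There are at most $2^L$
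possible unions, so this has probability at most
$2^L\exp(-(\gamma_j(\beta)-2\e)\tau n^r)$. Now sum over $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{quant}]
Let $\e_d=\min\{1/(d+2),\eta/2\}$. For $i=d,\dots,1$, choose
$\e_{i-1}\le\e_i$ small enough for the step from $Q_{i-1}(\e_{i-1})$ to
$Q_i(\e_i)$. This step is Lemma~\ref{gap} if $i>d-j$, Lemma~\ref{critical}
if $i=d-j$, and Lemma~\ref{early} if $i<d-j$.

By $d-j$ applications of Lemma~\ref{early}, the property
$Q_{d-j-1}(\e_{d-j-1})$ holds at a fixed time $t_0=O(n^{-j-1})$ with
probability $1-e^{-\Omega(n)}$. (If $j=d$, take $t_0=0$.) We may assume that
$p\ge t_0$, since otherwise the required bound is trivial for large $K$.

Apply Lemma~\ref{critical} with $\tau=p-t_0$. Except with the probability
stated in the proposition, $Q_{d-j}(\e_{d-j})$ holds at time $p$. The
remaining steps are deterministic and give $Q_d(\e_d)$. Every ridge then
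lies in at most $n/(d+2)$ holes. By Proposition~\ref{basic}(a) and the first
assertion of Lemma~\ref{extremal}, with $r=d+1$, there are no holes.
\end{proof}

\section{Small codegree}

Over a field, a random ordering in the manner of the Caro--Wei bound shows
that large homology requires many nonzero boundaries.

\begin{lemma}\label{rank}
Let $Z$ be a $d$-complex of minimum codegree at least $\delta$, and let
$\FF$ be a field. Let $m$ be the number of $(d+1)$-sets whose boundary is
nonzero in $H_{d-1}(Z;\FF)$. Then
\[ m\ge\lambda\dim H_{d-1}(Z;\FF),\qquad\text{where }
   \lambda=\frac{(\delta+d)n}{d(d+1)} . \]
\end{lemma}

\begin{proof}
In this proof $[F]$ denotes the class over $\FF$. Order the vertices
uniformly at random, and let $v$ be the first. The nonzero classes $[R+v]$,
where $R$ is a ridge avoiding $v$, span the homology. Suppose that
$[R+v]\ne0$ and that some neighbor $x$ of $R$ precedes all of $R$. Then
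$x\ne v$, and (\ref{relation}) gives
\[ [R+v]=\sum_{u\in R}\pm[(R-u+x)+v]. \]
Each ridge $R-u+x$ has a smaller sum of positions than $R$. By induction,
the homology is spanned by those nonzero classes $[R+v]$ for which no
neighbor of $R$ precedes all of $R$. A given $F$ with $[F]\neq0$ has this
form with probability at most $\frac{d+1}{n}\cdot\frac{d}{\delta+d}$. Now
take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
For (b), take $X=X(V_0,V_1)$ with $|V_1|=\delta+1$. A ridge inside $V_0$ has
codegree $n-\delta-1-d\ge\delta$. A ridge with exactly one vertex in $V_1$
has codegree $\delta$, and every other ridge has codegree $n-d$. Apply
Lemma~\ref{lower}, noting that $q\le(\delta+1)n$.

For (a), fix a field $\FF$ and let $D_t=\dim H_{d-1}(Z_t;\FF)\le n^d$. By
Lemma~\ref{rank}, $D_t$ drops by one at rate at least $\lambda D_t$.
Therefore
\begin{equation}\label{decay}
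\Pr(D_{t+\tau}>0\mid Z_t)\le\mathbb E(D_{t+\tau}\mid Z_t)
\le n^de^{-\lambda\tau}.
\end{equation}

We pass to the integers as in~\cite{HKP}. Taking $\FF=\mathbb Q$, we see
that \whp\ $H=H_{d-1}(Z_t;\ZZ)$ is finite at time $t=(d+1)\log n/\lambda$.
The group $H$ is the quotient of $\ZZ^N$, $N=\binom{n-1}{d}$, by a subgroup
generated by vectors of norm at most $\sqrt{d+1}$. Hadamard's inequality
gives $|H|\le(d+1)^{N/2}$, so $O(n^d)$ primes divide $|H|$.

Apply (\ref{decay}) to $\FF_\ell$ for each such prime $\ell$, with
$\tau=(2d+1)\log n/\lambda$. Then \whp\ $H'=H_{d-1}(Z_{t+\tau};\ZZ)$
satisfies $H'\otimes\FF_\ell=0$ for all these primes. As $H'$ is a quotient
of $H$, it is trivial.
\end{proof}

\begin{remark}
This argument gives no information about the fundamental group. For $d=2$
and $\delta=o(n)$, the threshold for simple connectivity remains open. So
does the best constant in Theorem~\ref{sparse} for $0<\delta=o(n)$.
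\end{remark}

\section{Diameter}

\begin{proof}[Proof of Theorem~\ref{filling}]
Choose $\beta\in[\frac1{d+1},\frac1d)$ with $\beta>1-\alpha$, and use the
exchanges of Section~3 with $j=d$ and $A=\emptyset$. If $F'$ arises from $F$
by one exchange, then $\partial F$ is $\pm\partial F'$ plus a signed sum of
$d$ boundaries of facets of $X$. Let $\Gamma(F)$ be the family of sets
reached from $F$ by $d+1$ exchanges. By (\ref{sequences}),
$|\Gamma(F)|\ge cn^{d+1}$ with $c=\theta^{d+1}/(d+1)!$.

Call $F$ \emph{short} if $\Gamma(F)$ contains a facet of $X_p$. The boundary
of a short set is a signed sum of $d(d+1)+1$ boundaries of facets. A given
set fails to be short with probability at most $\exp(-cpn^{d+1})$. In case
(b), a union bound shows that \whp\ all sets are short.

In case (a), Markov's inequality shows that \whp\ fewer than $cn^{d+1}$ sets
fail to be short. Then every family $\Gamma(F)$ contains a short set, and
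reaching it costs a further $d(d+1)$ facets.
\end{proof}

\section{Vertex connectivity}

We convert the small failure probability in Proposition~\ref{quant} into
robustness by deleting vertices at random. This device is familiar from
percolation~\cite{ACCFR}.

\begin{proof}[Proof of Theorem~\ref{kcm}]
Put $\beta=1-\alpha$. We shall take $c<\min\{\beta,1-j\beta\}$.

For (a), we consider the link of each set $B$ of $b\le d$ vertices, after
the deletion of fewer than $k$ other vertices. If $b=d$, the link is
nonempty because $k\le cn$. If $d-j<b<d$, the link is a $(d-b)$-complex on
more than $j\lceil\beta n\rceil$ vertices, and its holes form an $r$-graph
with $r\le j$. By Proposition~\ref{basic}(a) and Lemma~\ref{extremal}, it
has no holes.

Now let $b\le d-j$. Choose $\beta'\in(\beta,1/j)$ and $\zeta,\eta>0$ with
\[ \beta<(1-2\zeta)\beta'\qquad\text{and}\qquad
   (\gamma_j(\beta')-\eta)(1-2\zeta)^{j+1}\ge\frac{\gamma}{1+\e}. \]
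Let $Y$ be the link of $B$ in $X_p$. It is obtained from the link of $B$ in
$X$ by adding facets independently with probability $p$. Form a set $S$ by
keeping each vertex of $Y$ independently with probability $1-\zeta$. With
probability $1-e^{-\Omega(n)}$ we have $|S|\ge(1-2\zeta)n$, and hence
$\lceil\beta n\rceil\le\beta'|S|$. So Proposition~\ref{quant}, in dimension
$d-b$, gives constants $K,c'>0$ with
\begin{equation}\label{sample}
\Pr(Y[S]\text{ has a hole})\le
Kn^{d-b-j}\exp\left(-\frac{\gamma pn^{j+1}}{1+\e}\right)+e^{-c'n}.
\end{equation}

Suppose that $Y-D$ has a hole $F$ for some set $D$ of fewer than $k$
vertices. Given $Y$, the set $S$ contains $F$ and avoids $D$ with
probability at least $\zeta^k(1-\zeta)^{d+1}$. In that case $Y[S]$ is a
subcomplex of $Y-D$, so $F$ is a hole of $Y[S]$. Therefore the probability
that such a $D$ exists is at most $\zeta^{-k}(1-\zeta)^{-d-1}$ times the
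right side of (\ref{sample}). Summing over $B$, the probability that $X_p$
is not $k$-Cohen--Macaulay is
\[ O\left(\zeta^{-k}n^{d-j}\exp\left(-\frac{\gamma pn^{j+1}}{1+\e}\right)
   +\zeta^{-k}n^de^{-c'n}\right). \]
This is $o(1)$ if $C=(1+\e)\log(1/\zeta)$ and $c\log(1/\zeta)<c'$.

For (b), take the complex used for Theorem~\ref{main}(b), and fix a
$(d-j)$-set $A\subset V_0$. The number of $A$-transversals that are facets
of $X_p$ is binomial with mean at most $(1+o(1))k/2$, so \whp\ it is less
than $k$. Delete the vertex of $V_1$ from each of these facets. Some of
$V_1$ remains, since $c<\beta$. As in the proof of Lemma~\ref{lower}, the
remaining complex retracts onto a $(d-1)$-sphere, so it is not
$(d-1)$-connected.
\end{proof}

\end{document}
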